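\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\def\C{{\mathbb C}}
\def\EE{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cH{{\mathcal H}}
\def\fm{{\mathfrak m}}
\def\PU{{\mathrm{PU}}}
\def\vol{\operatorname{vol}}
\def\diam{\operatorname{diam}}
\def\Hess{\operatorname{Hess}}
\def\HD{\operatorname{HD}}
\def\re{\operatorname{Re}}
\def\ddb{i\partial\bar\partial}

\begin{document}
\title{Corlette's gap and subset currents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
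Corlette showed that in quaternionic hyperbolic space the limit set of a convex cocompact group is either the whole sphere or has codimension at least 2. It is a long-standing question whether complex hyperbolic space has any such gap. We answer it for subset currents, the measure-theoretic counterpart of convex cocompact groups. Corlette's bounds hold unchanged for currents, but in complex hyperbolic $n$-space every dimension in $(0,2n)$ occurs, for every $n$. The examples are boundary zero sets of holomorphic functions, sampled from an infinite invariant Gaussian measure with indefinite covariance. For discrete groups our results are partial. A gap would prevent rational currents from being dense for every cocompact lattice, and a gap does hold among groups whose convex cores are uniform expanders.
\end{abstract}

\noindent{\bf Keywords}: complex hyperbolic space, critical exponent, subset current, Gaussian analytic function\\
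{\bf MSC}: 22E40, 32Q45, 60G15

\tableofcontents

\section{Introduction}

Let $X$ be a rank one symmetric space of noncompact type, scaled to have maximal sectional curvature $-1$, and let $G$ be the identity component of its isometry group. The sphere $\partial X$ carries a visual metric $\rho$, and we write $\HD$ for Hausdorff dimension in this metric. The number $Q=\HD(\partial X)$ is $2n$ for complex hyperbolic $n$-space, $4n+2$ for quaternionic hyperbolic $n$-space and $22$ for the Cayley plane. Throughout, $n\ge2$. A discrete group $\Gamma<G$ is {\em convex cocompact} if it acts cocompactly on the convex hull of its limit set $\Lambda_\Gamma$. Its critical exponent $\delta(\Gamma)$ then equals $\HD(\Lambda_\Gamma)$.

\begin{problem}\label{prob:gap}
Is there an $\epsilon>0$ such that $\delta(\Gamma)\le 2n-\epsilon$ for every convex cocompact $\Gamma<\PU(n,1)$ which is not a lattice?
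\end{problem}

The other rank one spaces are understood. Corlette \cite{Co90} proved that a discrete non-lattice has $\delta\le 4n$ in the quaternionic case and $\delta\le16$ in the Cayley case. Real hyperbolic space has no gap \cite{Su81,KK23}. In the complex case Yue conjectured that $\epsilon=1$ works; see \cite[Conjecture 10.4]{Ka19}. Bowen \cite{Bo15} obtained a gap for a class of groups which includes free groups and surface groups. In the opposite direction, Dey and Liu \cite{DL22} found discrete subgroups of $\PU(2,1)$ and $\PU(3,1)$ whose exponents approach $2n$ from below. Their groups are geometrically infinite, and their construction requires a compact ball quotient which maps onto a hyperbolic Riemann surface.

We solve the measure-theoretic form of Problem \ref{prob:gap} in all dimensions. It is phrased in terms of subset currents, which were introduced for free groups by I.~Kapovich and Nagnibeda \cite{KN13} and extended to hyperbolic groups by Sasaki \cite{Sa22}.

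\begin{defn}
Let $\cC$ be the space of closed subsets of $\partial X$ having at least two points, with the Hausdorff topology. It is locally compact and is exhausted by the compact sets $\cC_r=\{\Lambda:\diam\Lambda\ge r\}$, $r>0$. A {\em subset current} on $X$ is a nonzero $G$-invariant Borel measure $\mu$ on $\cC$ which is finite on every $\cC_r$. It is {\em proper} if $\mu(\{\partial X\})=0$. Its {\em dimension} $\dim\mu$ is the essential supremum of $\HD(\Lambda)$.
\end{defn}

For example, let $\Gamma$ be an infinite convex cocompact group and push Haar measure on $G/\Gamma$ forward by $g\Gamma\mapsto g\Lambda_\Gamma$. If $g\Lambda_\Gamma\in\cC_r$ then $g^{-1}$ moves the base point of $X$ into a bounded neighborhood of the convex hull. So we obtain a subset current. It has dimension $\delta(\Gamma)$, and it is proper unless $\Gamma$ is a lattice. Corlette's bounds extend to all currents:

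\begin{prop}\label{prop:T}
A proper subset current has dimension at most $4n$ on quaternionic hyperbolic $n$-space, and at most $16$ on the Cayley plane.
\end{prop}

Our main theorem says that nothing of the kind is true in the complex case.

\begin{thm}\label{thm:main}
For every $n\ge2$ and every $\delta\in(0,2n)$ there is a subset current $\mu_\delta$ on complex hyperbolic $n$-space such that $\HD(\Lambda)=\delta$ for $\mu_\delta$-almost every $\Lambda$.
\end{thm}

We do not construct discrete groups, and Problem \ref{prob:gap} itself is not settled here. We prove two partial results about it.

The first concerns approximation. Let $\Gamma<\PU(n,1)$ be a torsion-free cocompact lattice. An infinite convex cocompact subgroup $H<\Gamma$ defines a $\Gamma$-invariant Radon measure $\eta_H$ on $\cC$, namely the sum over $\gamma H\in\Gamma/H$ of the point masses at $\gamma\Lambda_H$. Finite positive combinations of these measures are called {\em rational}. For free groups \cite{KN13} and for surface groups \cite{Sa22}, the rational measures are weak* dense among all invariant Radon measures on the corresponding space $\cC$.

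\begin{cor}\label{cor:dense}
Let $\Gamma<\PU(n,1)$ be a torsion-free cocompact lattice.
\begin{enumerate}
\item If the rational measures are dense among the $\Gamma$-invariant Radon measures on $\cC$, then $\Gamma$ has convex cocompact subgroups of infinite index with exponents tending to $2n$.
\item If $\delta$ is close enough to $2n$, then $\mu_\delta$ is not a limit of rational measures built from free subgroups, surface subgroups and finite-index subgroups of $\Gamma$.
\end{enumerate}
\end{cor}

The second shows that a sequence of groups violating the gap must have convex cores with bottlenecks.

\begin{thm}\label{thm:core}
There is a constant $c=c(n)>0$ with the following property. Let $\Gamma<\PU(n,1)$ be nontrivial, torsion-free, convex cocompact and not a lattice. Let $\beta$ be the first nonzero Neumann eigenvalue of the $2$-neighborhood of the convex core of $X/\Gamma$. Then
$$\delta(\Gamma)\le 2n-c\min(1,\beta).$$
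\end{thm}

\begin{question}
Is there a lattice $\Gamma$ for which $\mu_\delta$ is a limit of rational measures, for values of $\delta$ arbitrarily close to $2n$? By \S\ref{sec:app}, this would give a negative answer to Problem \ref{prob:gap}.
\end{question}

\begin{remark}
One can also relax Problem \ref{prob:gap} by allowing semigroups. Skenderi \cite{Sk25} showed that the gap then disappears even in quaternionic hyperbolic space. Currents, by Proposition \ref{prop:T}, retain the distinction between the geometries. Theorem \ref{thm:main} shows that a proof of a gap in $\PU(n,1)$ would have to use a property of discrete groups which fails for currents.
\end{remark}

\subsection{Outline}

In \S\ref{sec:spectrum} we compare the dimension of a current with the bottom of its spectrum and deduce Proposition \ref{prop:T}. As in \cite{Co90}, the input is Kostant's description of the spherical unitary dual.

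The construction is in \S\ref{sec:gauss}. For $s>0$, the Gaussian analytic function on the ball with covariance $(1-\langle z,w\rangle)^{-s}$ has an invariant zero set (see \cite{HKPV09} for the disc), but it has no boundary values. We use the kernel $-(1-\langle z,w\rangle)^{t}$ with $0<t<1$ instead. This kernel is continuous on the closed ball and has exactly one negative direction. That fact underlies Monod's actions of $\PU(n,1)$ on infinite-dimensional complex hyperbolic space \cite{Mo20}. We give the negative direction the weight $e^{+|a|^2}$ and obtain an infinite invariant measure on continuous functions. The idea of restoring a symmetry by putting an infinite measure on the constant term of a Gaussian field appears in \cite{RS98} and, with an exponential weight, in \cite{DKRV16}.

Theorem \ref{thm:main} is proved in \S\ref{sec:main} by taking boundary zero sets. The essential point is that two separated zeros are unlikely enough to compensate for the weight $e^{|a|^2}$. Theorem \ref{thm:core} is proved in \S\ref{sec:core} using a K\"ahler isoperimetric inequality, which is a variant of one due to X.~Wang \cite{Wa14}. Corollary \ref{cor:dense} is proved in \S\ref{sec:app}.

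\section{Dimension and the bottom of the spectrum}\label{sec:spectrum}

Fix a base point $o\in X$ with stabilizer $K<G$, and put $|g|=d(o,go)$. Balls of radius $r\le1$ in $(\partial X,\rho)$ have $K$-invariant measure comparable to $r^Q$. We take the Laplacian $\Delta$ to be nonnegative. For a torsion-free discrete group $\Gamma<G$, the bottom of its spectrum is given by \cite{Co90}:
\begin{equation}\label{eqn:corlette}
\lambda_0(X/\Gamma)=s(Q-s),\qquad s=\max\big(\delta(\Gamma),Q/2\big).
\end{equation}

Let $\Phi_\lambda$ be the spherical function with eigenvalue $\lambda\ge0$. We use the standard estimate that, for $Q/2\le s\le Q$ and $\lambda\ge s(Q-s)$,
\begin{equation}\label{eqn:spherical}
|\Phi_\lambda(g)|\le\Phi_{s(Q-s)}(g)\le C(1+|g|)\,e^{-(Q-s)|g|}.
\end{equation}

\begin{defn}
Let $\mu$ be a subset current. By the Bochner--Godement theorem, every $K$-invariant $\phi\in L^2(\mu)$ has a finite spectral measure $m_\phi$ on $[0,\infty)$ such that
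$$\langle g\phi,\phi\rangle=\int\Phi_\lambda(g)\,dm_\phi(\lambda).$$
It is carried by those $\lambda$ for which $\Phi_\lambda$ is positive definite. Let $\lambda_0(\mu)$ be the infimum of the union of the supports of the measures $m_\phi$.
\end{defn}

\begin{lem}\label{lem:dim}
If $Q/2\le s\le Q$ and $\lambda_0(\mu)\ge s(Q-s)$, then $\dim\mu\le s$.
\end{lem}

\begin{proof}
Fix $r>0$. For each integer $R\ge1$, cover $\partial X$ by at most $Ce^{QR}$ balls $B_i$ of radius $e^{-R}$. Choose $g_i\in G$ so that $g_io$ lies at distance $R$ from $o$ on the ray toward the center of $B_i$.

Suppose $\Lambda\in\cC_r$ contains a point $\xi\in B_i$. It also contains a point $\eta$ with $\rho(\xi,\eta)\ge r/2$. The ray $[o,\xi)$ then stays within a distance depending only on $r$ of the geodesic $(\eta,\xi)$. Moreover $g_io$ is within a bounded distance of this ray. So $o$ and $g_io$ both lie within some distance $D=D(r)$ of $(\eta,\xi)$.

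Let $A\subset\cC$ consist of the sets which contain both endpoints of a geodesic meeting the closed ball of radius $D$ about $o$. Then $A$ is $K$-invariant and lies in some $\cC_{r'}$, so $1_A\in L^2(\mu)$. We have just shown that $\Lambda\in A\cap g_iA$. Hence, if $N_R(\Lambda)$ is the number of balls $B_i$ meeting $\Lambda$, then by (\ref{eqn:spherical})
$$\int_{\cC_r}N_R\,d\mu\le\sum_i\langle g_i1_A,1_A\rangle\le C\mu(A)(1+R)e^{sR}.$$
For every $s'>s$, the series $\sum_Re^{-s'R}N_R(\Lambda)$ therefore converges for almost every $\Lambda\in\cC_r$. Such a set has $\HD(\Lambda)\le s'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:T}]
Let $\mu$ be proper. We first check that $L^2(\mu)$ has no nonzero invariant vector. If $\phi$ were one, $\nu=|\phi|^2\mu$ would be a finite invariant measure. Let $g\in G$ be loxodromic with repelling fixed point $g^-$. If $g^-\notin\Lambda$ then $\diam(g^k\Lambda)\to0$. By Poincar\'e recurrence, $\nu$-almost every $\Lambda$ therefore contains $g^-$. Applying this to a countable dense set of repelling points shows that $\nu$ is carried by $\{\partial X\}$, a contradiction.

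So no spectral measure has an atom at $0$. Let $s=4n$ in the quaternionic case and $s=16$ in the Cayley case. Kostant \cite{Ko69} showed that $\Phi_\lambda$ is positive definite only when $\lambda=0$ or $\lambda\ge s(Q-s)$. Thus $\lambda_0(\mu)\ge s(Q-s)$, and Lemma \ref{lem:dim} applies.
\end{proof}

\section{A Gaussian measure with indefinite covariance}\label{sec:gauss}

From now on $X$ is the unit ball $B\subset\C^n$, $o=0$, $G=\PU(n,1)$ and $S=\partial B$. We use the visual metric
$$\rho(\xi,\eta)=|1-\langle\xi,\eta\rangle|^{1/2},$$
and we let $\sigma$ be the rotation-invariant probability measure on $S$. Elements of $G$ are bi-Lipschitz for $\rho$, so they preserve Hausdorff dimension. Let $\cA$ be the separable Banach space of continuous functions on $\overline B$ which are holomorphic on $B$. Its Borel $\sigma$-algebra is generated by the evaluations at points of $B$. A standard complex Gaussian variable has density $\pi^{-1}e^{-|a|^2}$.

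Fix $0<t<1$. With the principal branch of the power,
\begin{equation}\label{eqn:binomial}
1-(1-x)^t=\sum_{j\ge1}c_jx^j\quad(|x|\le1),\qquad c_j>0,\qquad\sum_{j\ge1}c_j=1.
\end{equation}
Let $\zeta_\alpha$ be independent standard complex Gaussians indexed by nonzero multi-indices, and set
$$h(z)=\sum_{\alpha\ne0}\Big(c_{|\alpha|}\frac{|\alpha|!}{\alpha!}\Big)^{1/2}\zeta_\alpha z^\alpha .$$
Almost surely the series converges locally uniformly on $B$. We have $h(0)=0$ and
\begin{equation}\label{eqn:cov}
\EE\,h(z)\overline{h(w)}=1-(1-\langle z,w\rangle)^t.
\end{equation}

\begin{lem}\label{lem:holder}
Almost surely $h$ extends to an element of $\cA$, whose restriction to $(S,\rho)$ is H\"older continuous of every order less than $t$. For $\xi,\eta\in S$ we have $\EE|h(\xi)|^2=1$ and
\begin{equation}\label{eqn:increment}
2\cos(\pi t/2)\,\rho(\xi,\eta)^{2t}\le\EE|h(\xi)-h(\eta)|^2=2\re(1-\langle\xi,\eta\rangle)^t\le2\rho(\xi,\eta)^{2t}.
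\end{equation}
\end{lem}

\begin{proof}
The right side of (\ref{eqn:cov}) is $t$-H\"older on $\overline B\times\overline B$ for the Euclidean metric. So $\EE|h(z)-h(w)|^2\le C|z-w|^t$. The increments are Gaussian, so this bounds all their moments, and Kolmogorov's criterion shows that $h$ is almost surely uniformly continuous on $B$. The extension is Gaussian and still satisfies (\ref{eqn:cov}). This gives the two equalities in the statement. The inequalities hold because $1-\langle\xi,\eta\rangle$ has nonnegative real part. Finally, $(S,\rho)$ is covered by $O(r^{-2n})$ balls of radius $r$, so Kolmogorov's criterion on this space and (\ref{eqn:increment}) give the H\"older continuity.
\end{proof}

\begin{defn}
Let $\fm$ be the measure on $\cA$ given by
$$\int F\,d\fm=\frac1\pi\int_\C\EE\,F(a+h)\;e^{|a|^2}\,da,$$
where $F\ge0$ is Borel and $da$ is Lebesgue measure. The measure $\fm$ is infinite, but it is finite on each set $\{f:|f(0)|\le R\}$.
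\end{defn}

For a finite set $Y\subset B$, let $\Sigma_Y$ be the Hermitian matrix $\big(-(1-\langle z,w\rangle)^t\big)_{z,w\in Y}$. The next lemma says that $\fm$ obeys the usual formula for a Gaussian density, with $\Sigma_Y$ in the role of the covariance.

\begin{lem}\label{lem:density}
If $0\in Y$ then $\Sigma_Y$ is invertible, and the image of $\fm$ under $f\mapsto f|_Y$ has density
\begin{equation}\label{eqn:density}
\pi^{-|Y|}\,|\det\Sigma_Y|^{-1}\exp\big(-v^*\Sigma_Y^{-1}v\big)
\end{equation}
with respect to Lebesgue measure on $\C^Y$.
\end{lem}

\begin{proof}
Let $T$ be the covariance matrix of $h$ on $Y\setminus\{0\}$. It is positive definite, because every nonconstant monomial occurs in $h$ and polynomials vanishing at $0$ take arbitrary values on $Y\setminus\{0\}$. Let $\mathbf 1$ be the column vector of ones. Listing the point $0$ first, we have
$$\Sigma_Y=\begin{pmatrix}-1&-\mathbf 1^*\\-\mathbf 1&T-\mathbf 1\mathbf 1^*\end{pmatrix}
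=\begin{pmatrix}1&0\\ \mathbf 1&I\end{pmatrix}\begin{pmatrix}-1&0\\0&T\end{pmatrix}\begin{pmatrix}1&\mathbf 1^*\\0&I\end{pmatrix}.$$
So $|\det\Sigma_Y|=\det T$, and for $v=(a,v')$,
$$v^*\Sigma_Y^{-1}v=-|a|^2+(v'-a\mathbf 1)^*\,T^{-1}(v'-a\mathbf 1).$$
Thus (\ref{eqn:density}) is $\pi^{-1}e^{|a|^2}$ times the density of $(a+h)|_{Y\setminus\{0\}}$ at $v'$, as claimed.
\end{proof}

Given $g\in G$, let $b=g^{-1}(0)$ and
$$j_g(z)=(1-|b|^2)^{t/2}\,(1-\langle z,b\rangle)^{-t}.$$
This is a nowhere vanishing element of $\cA$. Define $U_g:\cA\to\cA$ by $(U_gf)(z)=f(gz)/j_g(z)$.

\begin{prop}\label{prop:invariant}
The measure $\fm$ is invariant under $U_g$ for every $g\in G$.
\end{prop}

\begin{proof}
Automorphisms of the ball satisfy \cite[Theorem 2.2.5]{Ru80}
$$1-\langle gz,gw\rangle=\frac{(1-|b|^2)(1-\langle z,w\rangle)}{(1-\langle z,b\rangle)(1-\langle b,w\rangle)}.$$
Take the principal logarithm of each factor. The two sides then differ by a continuous function $B\times B\to2\pi i\mathbb Z$ which vanishes on the diagonal, and hence everywhere. Therefore
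$$(1-\langle gz,gw\rangle)^t=j_g(z)\overline{j_g(w)}\,(1-\langle z,w\rangle)^t.$$
For a finite set $Y\subset B$ this reads $\Sigma_{gY}=D\Sigma_YD^*$, where $D$ is the diagonal matrix with entries $j_g(z)$, $z\in Y$.

Now suppose $Y$ contains both $0$ and $b$. Then $0\in Y$ and $0\in gY$, so Lemma \ref{lem:density} applies to both sets. We have $(U_gf)|_Y=D^{-1}(f|_{gY})$. So the image of $\fm$ under $f\mapsto(U_gf)|_Y$ has density
$$\frac{|\det D|^2}{\pi^{|Y|}\,|\det\Sigma_{gY}|}\exp\big(-v^*D^*\Sigma_{gY}^{-1}Dv\big),$$
which equals (\ref{eqn:density}). Every finite subset of $B$ lies in such a $Y$, so $\fm$ and $(U_g)_*\fm$ agree on all cylinder sets. Both are finite on the cylinders $\{|f(0)|\le R\}$, which exhaust $\cA$. Hence they are equal.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

For $f\in\cA$ let $Z(f)=\{\xi\in S:f(\xi)=0\}$. For $f=(f_1,\ldots,f_n)\in\cA^n$ let $Z(f)=\bigcap_iZ(f_i)$. These compact sets depend upper semicontinuously on $f$, so $Z$ is Borel. Hausdorff dimension is a Borel function of a compact set, since each Hausdorff content is upper semicontinuous.

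\begin{lem}\label{lem:finite}
For every $r>0$, $\fm\{f\in\cA:Z(f)\in\cC_r\}<\infty$.
\end{lem}

\begin{proof}
We may assume $r\le\diam S$. Let
$$M=\sup\Big\{\tfrac12|h(\xi)+h(\eta)|:\ \xi,\eta\in S,\ \rho(\xi,\eta)\ge r\Big\}.$$
If $a+h$ vanishes at two points of $S$ at distance at least $r$, then $|a|\le M$. So the measure in question is at most
$$\EE\,\frac1\pi\int_{|a|\le M}e^{|a|^2}\,da=\EE\,e^{M^2}-1.$$
By the parallelogram law and Lemma \ref{lem:holder}, $\rho(\xi,\eta)\ge r$ implies
$$\EE\Big|\frac{h(\xi)+h(\eta)}2\Big|^2=1-\frac14\,\EE|h(\xi)-h(\eta)|^2\le1-\frac12\cos(\pi t/2)\,r^{2t}=:v<1.$$
Now $M$ is the supremum of the real centered Gaussian variables $\frac12\re\big(e^{i\theta}(h(\xi)+h(\eta))\big)$, whose variances are at most $v/2$, and $M<\infty$ almost surely. The Landau--Shepp--Fernique theorem \cite[Corollary 3.2]{LT91} says that for such a supremum $\EE\,e^{\kappa M^2}<\infty$ whenever $\kappa<1/v$. Since $v<1$, we may take $\kappa=1$.
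\end{proof}

The dimension of the zero set is found by the usual moment method for Gaussian level sets; compare \cite[Chapter 18]{Ka85}.

\begin{lem}\label{lem:zeros}
Let $\delta=2n(1-t)$. The set $E=\{f\in\cA^n:\HD(Z(f))=\delta\}$ has positive $\fm^{\otimes n}$-measure.
\end{lem}

\begin{proof}
The measure $\PP=e^{-2|f(0)|^2}\fm^{\otimes n}$ has the same null sets as $\fm^{\otimes n}$. It is a probability measure, under which the coordinates $f_i$ are independent copies of $a+h$ with $a$ an independent standard complex Gaussian. For $\xi\in S$, the vector $f(\xi)\in\C^n$ has a Gaussian density which does not depend on $\xi$.

Let $\xi\ne\eta$ and $w=(1-\langle\xi,\eta\rangle)^t$. By (\ref{eqn:binomial}) we have $|1-w|\le1$, that is, $|w|^2\le2\re w$. So the covariance matrix of $(f_i(\xi),f_i(\eta))$ has determinant
$$4-|2-w|^2=4\re w-|w|^2\ge2\re w\ge2\cos(\pi t/2)\,\rho(\xi,\eta)^{2t}.$$
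It follows that the density of $(f(\xi),f(\eta))$ on $\C^{2n}$ is bounded by
\begin{equation}\label{eqn:two-point}
C\rho(\xi,\eta)^{-2nt}.
\end{equation}

\noindent{\bf Claim 1}. Almost surely $\HD(Z(f))\le\delta$.

Fix $\alpha<t$ and $L>0$. Cover $S$ by $O(r^{-2n})$ balls of radius $r=2^{-k}$. Suppose $f|_S$ is $\alpha$-H\"older with constant $L$. If one of the balls meets $Z(f)$ then $|f|\le Lr^\alpha$ at its center. The expected number of centers where $|f|\le Lr^\alpha$ is $O(r^{-2n+2n\alpha})$. Summing over $k$ as in Lemma \ref{lem:dim}, we see that $\HD(Z(f))\le2n(1-\alpha)$ for almost every such $f$. By Lemma \ref{lem:holder}, the claim follows on letting $L\to\infty$ and $\alpha\to t$.

\medskip
\noindent{\bf Claim 2}. With positive probability $\HD(Z(f))\ge\delta$.

For $0<\epsilon\le1$, let $\nu_\epsilon$ be the restriction of $\epsilon^{-2n}\sigma$ to $\{\xi:|f(\xi)|\le\epsilon\}$. Then $\EE\,\nu_\epsilon(S)\ge c$ for some $c>0$ independent of $\epsilon$. Write $I_s(\nu)=\iint\rho^{-s}\,d\nu\,d\nu$. For $0\le s<\delta$ we have $s+2nt<2n$, so (\ref{eqn:two-point}) gives
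$$\sup_\epsilon\EE\,I_s(\nu_\epsilon)\le C\iint\rho^{-s-2nt}\,d\sigma\,d\sigma<\infty.$$
The case $s=0$ and the Paley--Zygmund inequality give $\PP(\nu_\epsilon(S)\ge c/2)\ge p$ for some $p>0$ independent of $\epsilon$. Choose $0=s_1<s_2<\cdots$ tending to $\delta$. By Markov's inequality there are constants $L_k$ such that, for each $\epsilon$, the event
$$\nu_\epsilon(S)\ge c/2\quad\text{and}\quad I_{s_k}(\nu_\epsilon)\le L_k\ \text{ for all }k$$
has probability at least $p/2$. So with probability at least $p/2$ it occurs for infinitely many $\epsilon\in\{1,1/2,1/3,\ldots\}$. In that case take a weak* limit of $\nu_\epsilon$ along these values. It is a nonzero finite measure on $Z(f)$, and all its energies $I_{s_k}$ are finite by lower semicontinuity. Hence $\HD(Z(f))\ge s_k$ for every $k$. This proves Claim 2 and the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $t=1-\delta/2n$ and let $E$ be as in Lemma \ref{lem:zeros}. Since $\delta>0$, the map $Z$ takes $E$ into $\cC$. Define
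$$\mu_\delta=Z_*\big(\fm^{\otimes n}|_E\big).$$
This measure is nonzero and is carried by sets of dimension $\delta$.

Let $U_g$ act diagonally on $\cA^n$. Because $j_g$ has no zeros, $Z(U_gf)=g^{-1}Z(f)$. So $E$ is $U_g$-invariant, and $\mu_\delta$ is $G$-invariant by Proposition \ref{prop:invariant}.

Finally, if $Z(f)\in\cC_r$ then $Z(f_i)\in\cC_r$ for every $i$. By Lemma \ref{lem:finite},
$$\mu_\delta(\cC_r)\le\fm\{f\in\cA:Z(f)\in\cC_r\}^n<\infty.\qedhere$$
\end{proof}

\section{Convex cores}\label{sec:core}

Let $\Gamma$ be as in Theorem \ref{thm:core}. Let $M=X/\Gamma$, with complex structure $J$ and K\"ahler form $\omega$, and let $\tau$ be the distance to the convex core. Put
$$W_1=\{\tau\le1\},\qquad W_2=\{\tau\le2\},\qquad N=W_2\setminus W_1.$$
Since $\Gamma$ is not a lattice, $\vol(N)>0$. Constants in this section depend only on $n$.

The function $\tau^2$ is locally $C^{1,1}$, because nearest point projection to a convex set is Lipschitz. The curvature is at most $-1$, so Hessian comparison gives
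\begin{equation}\label{eqn:hess}
\Hess\tau(v,v)\ge\tanh\tau\,\big(|v|^2-\langle v,\nabla\tau\rangle^2\big)
\end{equation}
almost everywhere on $\{\tau>0\}$.

\begin{lem}\label{lem:hardy}
Every $u\in C_c^\infty(M)$ satisfies $\int_{\tau>0}u^2\le4\int_M|\nabla u|^2$. Consequently $\lambda_0(M)>0$.
\end{lem}

\begin{proof}
The vector field $V=\nabla\log\cosh\tau$ is locally Lipschitz, has length at most $1$, and vanishes on the core. Its divergence vanishes almost everywhere on the core. By (\ref{eqn:hess}), off the core it is at least $\cosh^{-2}\tau+\tanh^2\tau=1$. Hence
$$\int_{\tau>0}u^2\le\int_Mu^2\operatorname{div}V=-2\int_Mu\langle\nabla u,V\rangle\le2\Big(\int_{\tau>0}u^2\Big)^{1/2}\|\nabla u\|_2 .$$
Together with the Poincar\'e inequality on the compact domain $W_2$, this implies $\lambda_0(M)>0$.
\end{proof}

The next lemma is a form of Wang's isoperimetric inequality \cite{Wa14} for smooth domains in K\"ahler manifolds. We give a direct proof which avoids smoothing the boundary.

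\begin{lem}\label{lem:iso}
$\vol(W_1)\le C\vol(N)$.
\end{lem}

\begin{proof}
Let $\psi=-1/\cosh\tau$. This function is locally $C^{1,1}$, and its Hessian vanishes almost everywhere on the core. Off the core, let $v$ be a unit vector and let $q=\langle v,\nabla\tau\rangle^2+\langle Jv,\nabla\tau\rangle^2\in[0,1]$. By (\ref{eqn:hess}),
$$\Hess\psi(v,v)+\Hess\psi(Jv,Jv)\ge\frac{q(1-\sinh^2\tau)+(2-q)\sinh^2\tau}{\cosh^3\tau}=\frac{q+2(1-q)\sinh^2\tau}{\cosh^3\tau}.$$
So $\ddb\psi\ge0$ on $M$ and $\ddb\psi\ge c\,\omega$ on $N$, almost everywhere.

For real $u\in C_c^\infty(M)$ we have $\ddb(i\partial u\wedge\bar\partial u)=-(\ddb u)^2$. Since $\omega$ is closed, two integrations by parts give
$$\int_Mi\partial u\wedge\bar\partial u\wedge\ddb\psi\wedge\omega^{n-2}=\int_M(-\psi)\,(\ddb u)^2\wedge\omega^{n-2}.$$
The left side is at least $c\int_N|\nabla u|^2$. Let $a_1,\ldots,a_n$ be the eigenvalues of $\ddb u$ relative to $\omega$. The form $(\ddb u)^2\wedge\omega^{n-2}$ is a positive constant times $\big((\sum a_j)^2-\sum a_j^2\big)\,\omega^n$, and $\sum a_j$ is a constant multiple of $\Delta u$. As $0<-\psi\le1$, we conclude that
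\begin{equation}\label{eqn:kahler}
\int_N|\nabla u|^2\le C\int_M(\Delta u)^2.
\end{equation}
Because $M$ is complete, $C_c^\infty(M)$ is a core for $\Delta$. So (\ref{eqn:kahler}) holds for every real $u$ in the $L^2$-domain of $\Delta$.

By Lemma \ref{lem:hardy} there is such a $u$ with $\Delta u=1_{W_1}$. Let $\chi$ equal $1$ on $W_1$, $2-\tau$ on $N$, and $0$ elsewhere. Then
$$\vol(W_1)=\int_M\chi\,\Delta u=\int_N\langle\nabla\chi,\nabla u\rangle\le\vol(N)^{1/2}\big(C\vol(W_1)\big)^{1/2}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:core}]
Let $u\in C_c^\infty(M)$ satisfy $\int_M|\nabla u|^2=1$, and let $\bar u$ be its mean on $W_2$. Then $\int_{W_2}(u-\bar u)^2\le1/\beta$. By Lemmas \ref{lem:iso} and \ref{lem:hardy},
$$\bar u^2\vol(W_2)\le C\bar u^2\vol(N)\le2C\int_N\big(u^2+(u-\bar u)^2\big)\le2C(4+1/\beta).$$
Therefore
$$\int_Mu^2\le\int_{\tau>0}u^2+2\int_{W_2}(u-\bar u)^2+2\bar u^2\vol(W_2)\le C'(1+1/\beta).$$
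So $\lambda_0(M)\ge c\min(1,\beta)$. By (\ref{eqn:corlette}), $2n-\delta(\Gamma)\ge\lambda_0(M)/2n$, and the theorem follows.
\end{proof}

\section{Applications}\label{sec:app}

Fix a torsion-free cocompact lattice $\Gamma<\PU(n,1)$ and a finite generating set $F\subset\Gamma$.

\begin{lem}\label{lem:limit}
Let $\cH$ be a family of infinite convex cocompact subgroups of $\Gamma$. Suppose the exponents of its infinite-index members are bounded away from $2n$. Then for all $\delta$ close enough to $2n$, $\mu_\delta$ is not a weak* limit of positive combinations of the measures $\eta_H$, $H\in\cH$.
\end{lem}

\begin{proof}
By (\ref{eqn:corlette}), $\lambda_0(X/H)$ is bounded below over the infinite-index $H\in\cH$. Hence there is a $\kappa>0$ such that
\begin{equation}\label{eqn:poincare}
\sum_{\gamma\in F}\|\gamma\phi-\phi\|_2^2\ge\kappa\|\phi\|_2^2
\end{equation}
for all these $H$ and all $\phi\in\ell^2(\Gamma/H)$. This is the easy half of Brooks's comparison \cite{Br86}. Indeed, we may assume $\phi$ is nonnegative and finitely supported. Fix a nonnegative $\chi\in C_c^\infty(X)$ with $\sum_{\gamma\in\Gamma}\chi(\gamma x)=1$. Then $u(x)=\sum_{\gamma\in\Gamma}\phi(\gamma H)\chi(\gamma x)$ is a function on $X/H$. Up to constants independent of $H$, $\|u\|_2^2$ is at least $\|\phi\|_2^2$, and $\|\nabla u\|_2^2$ is at most the left side of (\ref{eqn:poincare}).

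Let $\phi$ be continuous with compact support in $\cC\setminus\{S\}$. Applying (\ref{eqn:poincare}) to $\gamma H\mapsto\phi(\gamma\Lambda_H)$ shows that the same inequality holds for $\phi$ in $L^2(\eta_H)$. If $H$ has finite index then $\eta_H$ is carried by $\{S\}$, and both sides are zero. Each side is the integral of a compactly supported continuous function. So the inequality passes to positive combinations and to weak* limits.

Suppose $\mu_\delta$ is such a limit, with $\delta>n$. Since $\mu_\delta$ is proper, these functions $\phi$ are dense in $L^2(\mu_\delta)$, so (\ref{eqn:poincare}) holds on all of $L^2(\mu_\delta)$. On the other hand, Lemma \ref{lem:dim} gives $\lambda_0(\mu_\delta)\le\delta(2n-\delta)$. So there is a $K$-invariant unit vector $\phi$ whose spectral measure lies in $[0,2\delta(2n-\delta)]$. It satisfies
$$\|\gamma\phi-\phi\|_2^2=2\int\big(1-\Phi_\lambda(\gamma)\big)\,dm_\phi(\lambda).$$
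Since $\Phi_\lambda(\gamma)\to1$ as $\lambda\to0$, this contradicts (\ref{eqn:poincare}) when $\delta$ is close to $2n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dense}]
Each $\mu_\delta$ is a $\Gamma$-invariant Radon measure. So the first statement follows from Lemma \ref{lem:limit}, applied to the family of all infinite convex cocompact subgroups.

For the second, Bowen \cite[Theorem 1.2 and Remark 1]{Bo15} shows that the Cheeger constants of the manifolds $X/H$ are bounded below by a positive constant, as $H$ ranges over the discrete free groups and surface groups in $\PU(n,1)$. By Cheeger's inequality and (\ref{eqn:corlette}), the exponents of these groups are bounded away from $2n$. Lemma \ref{lem:limit} applies again.
\end{proof}

\end{document}
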